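\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[breaklinks=true,colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Wind}{Wind}
\DeclareMathOperator{\sfl}{sf}

\begin{document}

\title{On spin rotation and the stability of Fermi arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Thiang's theorem that the spectral flow of the half-space Weyl Hamiltonian, along a loop of surface momenta, is minus the winding number of the loop, for every continuous boundary condition and every decaying potential. Eigenvalues are counted by the rotation of the spin of one solution of an initial value problem, and the sum defining the spectral flow then telescopes. The proof needs no exactly solvable model, no compact perturbation theory, and no homotopy invariance of spectral flow.
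\end{abstract}

\section*{Introduction}
The surface of a Weyl semimetal carries zero-energy states, whose momenta trace out curves called \emph{Fermi arcs}. The basic continuum model is the Weyl Hamiltonian $-i\nabla\cdot\bm{\sigma}+V(z)$ on the half-space $z>0$, where $\bm{\sigma}=(\sigma_x,\sigma_y,\sigma_z)$ are the Pauli matrices, and $V$ is a bounded Hermitian $2\times2$ potential tending to zero as $z\to\infty$. At the surface momentum $p_x+ip_y=me^{i\theta}\in\widehat{\RR}^2\cong\CC$, it reduces to the half-line Dirac Hamiltonian
\begin{equation*}
\begin{pmatrix}-i\frac{d}{dz} & me^{-i\theta}\\ me^{i\theta} & i\frac{d}{dz}\end{pmatrix}+V(z),\qquad \psi_2(0)=e^{i\gamma}\psi_1(0),
\end{equation*}
where the boundary phase $e^{i\gamma}$ is a continuous function on $\widehat{\RR}^2$. Thiang proved (Theorem 1 and Prop.\ 2 of \cite{T}) that along any loop $\ell$ of non-zero momenta, the resulting operator loop has spectral flow
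\begin{equation}
\sfl(\ell^{\rm op})=-\Wind(\ell),\label{eqn:main}
\end{equation}
regardless of $\gamma$ and $V$. In particular, the Fermi arc meets every loop that winds around the origin.

The proof in \cite{T} is by deformation to a solvable case. The operators with $V=0$ are constructed from deficiency indices, their essential spectrum is found from Weyl's theorem and a sine transform, and their eigenfunctions are computed. An explicit resolvent kernel and a Hilbert--Schmidt approximation show that $V$ is relatively compact. Homotopy invariance of unbounded spectral flow \cite{BLP} then removes $V$ and straightens the loop. Gauge fields are treated separately, in Wahl's topology.

In this paper, we compute the spectral flow of the given loop directly. Solve the eigenvalue equation forwards from the boundary condition, and let $\alpha(z)$ be the angle between the spin of the solution and the momentum, so that $\alpha(0)=\gamma-\theta$. Far from the boundary, one component of the spin is strictly increasing. This inequality, Eq.\ \eqref{eqn:spin.inequality}, gives the Fredholm property (\S\ref{sec:inequality}). It also traps $\alpha$ between two consecutive multiples of $\pi$, and so defines an integer which counts eigenvalues (\S\ref{sec:count}). Spectral flow is the change in this integer (\S\ref{sec:sf}). After a closed loop, the solution is the same as before, and only the starting value of $\alpha$ has moved, by $-2\pi\Wind(\ell)$. This gives Eq.\ \eqref{eqn:main}, and explains why $V$ does not appear in it. Gauge fields and chemical potentials are covered at the same time (Theorem \ref{thm:main}).

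From the theory of spectral flow we take only the definition \cite{Phillips,BLP}. The other prerequisites are the spectral theorem, the self-adjointness of $-i\frac{d}{dx}$ plus a bounded Hermitian term on $L^2(\RR)$, and the basic facts about linear initial value problems. The tight-binding models of \cite{T} are a separate matter, and are not discussed here.

Counting eigenvalues by an angle is classical. Our $\alpha$ is a Pr\"ufer angle \cite{Pruefer}, and Lemma \ref{lem:count} is an oscillation theorem of the kind known for Dirac systems from \cite{Weidmann,Teschl}. Closest to it is the labelling of half-line eigenvalues by rotation numbers in \cite{CD,CDP}. Monotone quadratic forms are likewise a standard way to separate growing from decaying solutions \cite{Coppel}. In the study of edge states, Gontier \cite{Gontier} and Bal \cite{Bal} obtain spectral flows from the winding of the space of \emph{decaying} solutions, for differentiable families of dislocations and for operators with constant coefficients far from the boundary, respectively; see also \cite{KS} for a $K$-theoretic treatment of boundary conditions. By starting at the boundary, we avoid constructing that space, proving its regularity in the parameters, and computing its winding. What we add is the short route from one inequality to Eq.\ \eqref{eqn:main}; no result from these works is assumed.

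\section{Spectrum of perturbed half-line Dirac Hamiltonians}
We write $|\cdot|$ for the Euclidean norm on $\CC^2$ and the associated matrix norm, and $\|\cdot\|$ for the $L^2$ norm on $\RR_+=(0,\infty)$. Relations involving $z$-derivatives hold almost everywhere.

\begin{definition}\label{defn:H}
The \emph{parameters} are numbers $m>0$ and $\theta,\gamma\in\RR$, a real-valued gauge field $A(z)$, and a Hermitian $2\times 2$ potential $V(z)$. Both $A$ and $V$ are bounded and measurable, and carry the supremum norm. Put
\begin{equation*}
D=\sigma_z\Big(-i\frac{d}{dz}-A\Big)+M,\qquad M=\begin{pmatrix}0 & me^{-i\theta}\\ me^{i\theta} & 0\end{pmatrix},
\end{equation*}
and let $H$ be the operator $D+V$ on the domain
\begin{equation*}
\{\psi\in H^1(\RR_+)^{\oplus2}\;|\;\psi_2(0)=e^{i\gamma}\psi_1(0)\}.
\end{equation*}
Finally, put $\rho=m-\limsup_{z\to\infty}|V(z)|$.
\end{definition}
Note that $\rho$ is continuous in the parameters, and equals $m$ when $V$ vanishes at infinity. It will matter that $\theta$ and $\gamma$ are real numbers, although $H$ only depends on them modulo $2\pi$.

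\begin{lemma}\label{lem:sa}
$H$ is self-adjoint. It is gap-continuous in the parameters, meaning that $(H+i)^{-1}$ is norm-continuous.
\end{lemma}
\begin{proof}
As in \cite{T}, conjugate by $U={\rm diag}(1,e^{i\gamma})$. Then $U^*HU=H_\circ+B$, where $H_\circ=-i\sigma_z\frac{d}{dz}$ has boundary condition $\psi_1(0)=\psi_2(0)$, and $B=U^*(M-A\sigma_z+V)U$ is bounded, Hermitian, and norm-continuous in the parameters. The usual unfolding $F(z)=\psi_1(z)$, $F(-z)=\psi_2(z)$ identifies $H_\circ$ with $-i\frac{d}{dx}$ on $H^1(\RR)$. So $H$ is self-adjoint, and $(H+i)^{-1}=U(H_\circ+B+i)^{-1}U^*$ is norm-continuous by the resolvent identity.
\end{proof}

\subsection{The spin inequality and the Fredholm property}\label{sec:inequality}
Let $E$ be real with $|E|<\rho$. There are $c,R>0$ such that
\begin{equation}
|E|+|V(z)|\leq m-c,\qquad z\geq R.\label{eqn:tail}
\end{equation}
After halving $c$, this also holds for all nearby parameters and energies.

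Let $\psi:[0,\infty)\to\CC^2$ be locally absolutely continuous, and put $h=(D+V-E)\psi$. Equivalently,
\begin{equation}
\psi'=i\sigma_z(K\psi+h),\qquad K=E-V-M+A\sigma_z,\label{eqn:ODE}
\end{equation}
where $K$ is bounded and Hermitian. The spin of $\psi$ parallel to the boundary, measured from the direction of the momentum, is the complex number
\begin{equation*}
s=2e^{-i\theta}\,\overline{\psi_1}\psi_2,\qquad |s|\leq|\psi|^2.
\end{equation*}
With $f=D\psi=h+(E-V)\psi$, we have
\begin{equation*}
\psi_1'=i(A\psi_1-me^{-i\theta}\psi_2+f_1),\qquad \psi_2'=i(A\psi_2+me^{i\theta}\psi_1-f_2).
\end{equation*}
In the product rule for $s$, the terms with $A$ cancel, leaving
\begin{equation}
s'=2im|\psi|^2-2ie^{-i\theta}\big(\overline{f_1}\psi_2+\overline{\psi_1}f_2\big).\label{eqn:spin.identity}
\end{equation}
The last term has modulus at most $2|f||\psi|$, and $|f|\leq|h|+(m-c)|\psi|$ for $z\geq R$. Thus we have the \emph{spin inequality},
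\begin{equation}
\im s'\;\geq\;2c|\psi|^2-2|h||\psi|\;\geq\;c|\psi|^2-c^{-1}|h|^2,\qquad z\geq R.\label{eqn:spin.inequality}
\end{equation}

\begin{lemma}\label{lem:Fredholm}
If $\rho>0$, the spectrum of $H$ in $(-\rho,\rho)$ consists of isolated simple eigenvalues. In particular, $H$ is Fredholm.
\end{lemma}
\begin{proof}
Fix $|E|<\rho$, and let $\psi\in H^1(\RR_+)^{\oplus2}$ have $\psi(0)=0$. Gronwall's inequality, applied to Eq.\ \eqref{eqn:ODE}, gives $|\psi|\leq C\|h\|$ on $[0,R]$, with $C$ independent of $\psi$. Since $s\to0$ at infinity, integrating Eq.\ \eqref{eqn:spin.inequality} gives
\begin{equation*}
c\int_R^\infty|\psi|^2\leq|\psi(R)|^2+c^{-1}\|h\|^2\leq(C^2+c^{-1})\|h\|^2.
\end{equation*}
So there is $\delta>0$ with $\|(H-E)\psi\|\geq2\delta\|\psi\|$ for all such $\psi$. No such non-zero $\psi$ can lie in the spectral subspace of $H$ for $[E-\delta,E+\delta]$. This subspace lies in the domain of $H$, where $\psi(0)=0$ is a single linear condition, so it has dimension at most one.
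\end{proof}

\subsection{Discrete spectrum via spin rotation}\label{sec:count}
Keep $|E|<\rho$, and now let $\psi$ be the solution of the initial value problem
\begin{equation*}
(D+V)\psi=E\psi,\qquad \psi(0)=\begin{pmatrix}1\\ e^{i\gamma}\end{pmatrix}.
\end{equation*}
This is Eq.\ \eqref{eqn:ODE} with $h=0$. So $\psi$ never vanishes, and it depends continuously on $E$ and the parameters, uniformly on bounded intervals. Also, $\psi\in L^2$ implies $\psi\in H^1$, so $E$ is an eigenvalue of $H$ exactly when $\psi\in L^2$.

Since $(\psi^\dagger\sigma_z\psi)'=2\re(i\psi^\dagger K\psi)=0$, we have $|\psi_1|=|\psi_2|$ everywhere. Hence there is a unique continuous real function $\alpha$ with
\begin{equation}
s=|\psi|^2e^{i\alpha},\qquad \alpha(0)=\gamma-\theta,\label{eqn:angle}
\end{equation}
and each $\alpha(z)$ is continuous in $E$ and the parameters. By Eq.\ \eqref{eqn:spin.inequality}, \emph{the function $\im s=|\psi|^2\sin\alpha$ is strictly increasing on $[R,\infty)$}. So $\alpha$ meets $\pi\ZZ$ at most once there, and we may define an integer $\nu=\nu(E)$ by
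\begin{equation}
\nu\pi<\alpha(z)<(\nu+1)\pi\qquad\text{for all large }z.\label{eqn:nu}
\end{equation}
We call $n(E)=\lceil\nu(E)/2\rceil$ the \emph{rotation count}.

\begin{lemma}\label{lem:count}
For energies in $(-\rho,\rho)$, the following hold.
\begin{itemize}
\item[(i)] $E$ is an eigenvalue of $H$ if and only if $\nu(E)$ is odd.
\item[(ii)] A sufficiently small change of $E$ and the parameters leaves an even $\nu$ unchanged, and changes an odd $\nu$ by at most one.
\item[(iii)] If $a>0$ is not an eigenvalue, then $\rank 1_{[0,a)}(H)=n(0)-n(a)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $\nu$ is even, then $\im s$ is eventually positive and increasing, so $|\psi|^2\geq\im s$ is not integrable. If $\nu$ is odd, then $\im s$ is eventually negative, and Eq.\ \eqref{eqn:spin.inequality} gives $c\int_R^\infty|\psi|^2\leq-\im s(R)<\infty$.

(ii) Fix $z_0\geq R$ at which Eq.\ \eqref{eqn:nu} holds. After a small change, $\alpha(z_0)$ is still in $(\nu\pi,(\nu+1)\pi)$, and Eq.\ \eqref{eqn:tail} still holds. Beyond $z_0$, the new $\im s$ is then strictly increasing. So the new $\alpha$ meets $\pi\ZZ$ at most once, and not at all if $\im s(z_0)>0$, that is, if $\nu$ is even.

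(iii) Divide Eq.\ \eqref{eqn:spin.identity} by $s$ and take imaginary parts. As $f=(E-V)\psi$ and $\psi_2/\psi_1=e^{i(\alpha+\theta)}$, we get
\begin{equation}
\alpha'=2m\cos\alpha+\tr V+2\re\big(V_{12}e^{i(\alpha+\theta)}\big)-2E.\label{eqn:Pruefer}
\end{equation}
For $E_1<E_2$, the difference $d=\alpha_{E_1}-\alpha_{E_2}$ therefore solves $d'=bd+2(E_2-E_1)$, $d(0)=0$, with some bounded function $b$. So $d\geq0$, and $\nu$ is non-increasing in $E$.

On $[0,a]$, it takes every integer value $k$ between $\nu(a)$ and $\nu(0)$. Otherwise, by (ii), the sets $\{\nu>k\}$ and $\{\nu<k\}$ would be open and would disconnect $[0,a]$. Each odd value is taken only once, since by (i) and monotonicity there would otherwise be an interval of eigenvalues, contrary to Lemma \ref{lem:Fredholm}. Thus $\rank 1_{[0,a)}(H)$ is the number of odd integers in $[\nu(a),\nu(0)]$. As $\nu(a)$ is even, this number is $n(0)-n(a)$.
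\end{proof}

\begin{example}
As a check on signs, take $V=0$, so that $\alpha'=2(m\cos\alpha-E)$. Then $\nu$ is odd precisely when $\alpha$ starts at a repelling equilibrium, where $\sin\alpha<0$. This says that $E=m\cos(\theta-\gamma)$ and $\sin(\theta-\gamma)>0$, which is the edge state of \S1.1 of \cite{T}. The example is not used below.
\end{example}

\section{Spectral flow via spin rotation}\label{sec:sf}
{\bf Definition of spectral flow.} Let $H_\xi$, $\xi\in[0,1]$, be a gap-continuous path of self-adjoint Fredholm operators. Choose $0=\xi_0<\dots<\xi_N=1$ and $a_j>0$ such that, for all $\xi\in[\xi_{j-1},\xi_j]$, we have $\pm a_j\notin\sigma(H_\xi)$ and $\rank 1_{[-a_j,a_j]}(H_\xi)<\infty$. The spectral flow across $0$ is
\begin{equation}
\sfl(H_\bullet)=\sum_{j=1}^N\Big(\rank 1_{[0,a_j)}(H_{\xi_j})-\rank 1_{[0,a_j)}(H_{\xi_{j-1}})\Big),\label{eqn:sf}
\end{equation}
which does not depend on the choices; see \cite{Phillips} and \S2 of \cite{BLP}.

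\begin{proposition}\label{prop:sf}
Along a continuous path of parameters with $\rho>0$, the operators $H_\xi$ of Definition \ref{defn:H} form a gap-continuous self-adjoint Fredholm path. With $n_\xi$ denoting their rotation counts,
\begin{equation*}
\sfl(H_\bullet)=n_1(0)-n_0(0).
\end{equation*}
If $(me^{i\theta},e^{i\gamma},A,V)$ has the same value at both ends of the path, then
\begin{equation}
\sfl(H_\bullet)=\Wind(e^{i\gamma})-\Wind(e^{i\theta}).\label{eqn:loop}
\end{equation}
\end{proposition}
\begin{proof}
The first claim is Lemmas \ref{lem:sa} and \ref{lem:Fredholm}. For each $\xi$, there is $a\in(0,\rho)$ with $\pm a\notin\sigma(H_\xi)$, and by continuity the same $a$ works near $\xi$. As $[0,1]$ is compact, we may thus use Eq.\ \eqref{eqn:sf} with $a_j<\rho$ throughout $[\xi_{j-1},\xi_j]$. On this interval, $\nu_\xi(a_j)$ is even by Lemma \ref{lem:count}(i), hence constant by (ii). So by (iii), the $j$-th term of Eq.\ \eqref{eqn:sf} is $n_{\xi_j}(0)-n_{\xi_{j-1}}(0)$, and the sum telescopes.

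For a closed path, let $k$ be the right side of Eq.\ \eqref{eqn:loop}. At $E=0$, the functions $\psi$ and $s$ are the same at $\xi=1$ as at $\xi=0$, while $\gamma-\theta$ has increased by $2\pi k$. By Eq.\ \eqref{eqn:angle}, the whole function $\alpha$ has increased by $2\pi k$. So $\nu$ has increased by $2k$, and $n$ by $k$.
\end{proof}

\section{Stability of the Fermi arcs of Weyl Hamiltonians}
\begin{theorem}[Thiang \cite{T}]\label{thm:main}
Let $e^{i\gamma}:\widehat{\RR}^2\to{\rm U}(1)$ be continuous, and let $V(z)$ be a bounded measurable Hermitian $2\times2$ potential vanishing at infinity. For a continuous loop $\ell:S^1\to\widehat{\RR}^2\setminus\{0\}$, let $\ell^{\rm op}(\xi)$ be the half-line Dirac Hamiltonian with $me^{i\theta}=\ell(\xi)$, boundary phase $e^{i\gamma(\ell(\xi))}$, and potential $V$. Then $\ell^{\rm op}$ is a gap-continuous loop of self-adjoint Fredholm operators, and
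\begin{equation*}
\sfl(\ell^{\rm op})=-\Wind(\ell),
\end{equation*}
independently of $V$ and $\gamma$. The same holds after including a gauge field $A(\ell(\xi))$, with $A:\widehat{\RR}^2\to\RR$ continuous, and after subtracting a chemical potential $\mu\in\RR$ with $|\mu|<\min|\ell|$.
\end{theorem}
\begin{proof}
Parametrise the loop by $[0,1]$, and lift $\theta$ and $\gamma$ to continuous real functions there. For the potential $V-\mu$, we have $\rho=m-|\mu|>0$, so Eq.\ \eqref{eqn:loop} applies. The phase $e^{i\gamma}$ has no winding along $\ell$, because it is continuous on the whole plane.
\end{proof}

{\bf Fermi arcs.} If no $\ell^{\rm op}(\xi)$ has a zero eigenvalue, then $\nu_\xi(0)$ is constant by Lemma \ref{lem:count}, and the spectral flow vanishes. So every loop with non-zero winding number meets the Fermi arc.

\begin{remark}
Prop.\ \ref{prop:sf} allows more than Theorem \ref{thm:main} asks for. The potential may vary along the loop, and it need not decay, as long as $\limsup_{z\to\infty}|V(z)|<m$. Equality cannot be allowed: for $V=-M$ and $A=0$, the proof of Lemma \ref{lem:sa} identifies $H$ with $-i\frac{d}{dx}$ on the line, which is not Fredholm.
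\end{remark}

\begin{remark}
In \S3.5 of \cite{T}, the dependence on $A$ is said not to be gap-continuous, and Wahl's topology is introduced for that reason. The gauge transformations $e^{iAz}$ are indeed only strongly continuous in $A$. However, $A$ enters the operator through the bounded term $-A\sigma_z$, and Lemma \ref{lem:sa} shows that the gap topology suffices.
\end{remark}

\begin{example}[A pair of Weyl points]
In the continuum model of \S5 of \cite{T}, the mass term at momentum $w\in\CC$ is $me^{i\theta}=(w-w^+)\overline{(w-w^-)}$, where $w^\pm$ are the projected Weyl points. For a loop $\ell$ avoiding both points, Eq.\ \eqref{eqn:loop} gives the spectral flow $\Wind(\ell-w^-)-\Wind(\ell-w^+)$, for any $\gamma$, $A$ and $V$ as in Theorem \ref{thm:main}.
\end{example}

\end{document}
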